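\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Cell data for tabular algebras via block matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how Green and Martin's theorem on the cellularity of tabular algebras follows from viewing a matrix of matrices as a single matrix. The proof needs no lemmas and no theory of hypergroups. We also correct the statement: its conclusion holds precisely when the twisting automorphism squares to the identity, and without this condition the algebra need not be cellular at all.
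\end{abstract}

\maketitle

\section*{Introduction}

A cellular algebra, in the sense of Graham and Lehrer \cite{GL}, has a basis and an involution from which its irreducible modules can be constructed. The tabular algebras of R.M.~Green \cite{G} obey similar axioms, except that each layer of the basis takes its coefficients in a hypergroup. The natural bases of many diagram algebras are tabular, so it is useful to be able to pass from a tabular basis to a cellular one.

This was done in \cite[Theorem 2.1.1]{G} when each hypergroup is cellular for its own involution. The main result of Green and Martin \cite[Theorem 2.2.1]{GM} allows the involution to be twisted by an automorphism $\alpha$, as is required for Jones' annular algebra. Their proof takes the cellular axioms in turn. For the involution, it appeals to a proposition on homomorphisms of based rings \cite[Proposition 1.3.3]{GM}, proved from the positivity and duality axioms of a hypergroup. For the multiplication, it expands a product in two successive bases.

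The purpose of this note is to give a simpler proof (Theorem \ref{main}). Once its columns are suitably labelled, a tabular algebra is a direct sum of spaces of matrices whose entries are themselves matrices. Erasing the inner brackets produces Green and Martin's cell datum. Its basis is the set of matrix units, and the other two axioms are the rules for transposing and multiplying block matrices.

The original proof is already short, so we say exactly what is saved. The proposition on based rings disappears, and with it every use of positivity and duality. One identification also replaces the separate calculations with coefficients. The congruence behind the multiplication axiom is still that of \cite{G}, now read as a matrix product.

The statement in \cite{GM} needs one correction. Its conclusion implies $\alpha^2=\id$, but its printed hypotheses do not (Example \ref{three}). We prove the whole conclusion whenever $\alpha^2=\id$, and hence in every case in which it is true. Proposition \ref{noncell} shows that the printed hypotheses do not imply the existence of any cell datum. These examples are not used in the proof.

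\section*{Inflations and Block Matrices}

The principle that an algebra is cellular if it has layers $V\otimes G\otimes V$ with each $G$ cellular is that of K\"onig and Xi's iterated inflations \cite{KX}. Reuben Green and Paget \cite{GP} gave a version with bases. In the form recalled in \cite[\S2.3]{RG}, it is stated over a field and assumes that products of basis elements are pure tensors modulo lower layers, which the tabular axioms do not require. Related frameworks are the almost cellular algebras of Guay and Wilcox \cite{GW} and the sandwich cellular algebras of Tubbenhauer and Vaz \cite{TV}. For the latter, the analogous refinement theorem is recorded in \cite[Theorem 2B.1(b)]{MT}.

Treating a layer as a space of matrices is an old device, familiar from the Munn algebras of semigroup theory. The closest precedent we know for our argument is in Wilcox's work on twisted semigroup algebras \cite[\S\S5--6]{W}. Having proved cellularity by one lemma for each axiom, he uses the same identification of block matrices as we do in order to compute Gram matrices. Here that identification is the proof of cellularity.

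\section{Cell data and hypergroups}

\subsection{Cell data}

\begin{definition}[\cite{GL}]
Let $H$ be an associative unital algebra over a commutative ring $K$. A \emph{cell datum} $(\Lambda,M,C,*)$ for $H$ consists of a finite poset $\Lambda$, finite sets $M(\lambda)$, elements $C^\lambda_{S,T}\in H$ for $\lambda\in\Lambda$ and $S,T\in M(\lambda)$, and a $K$-linear anti-automorphism $*$, subject to the following.
\begin{itemize}
\item[(C1)] The family $(C^\lambda_{S,T})$ is a $K$-basis of $H$.
\item[(C2)] We have $(C^\lambda_{S,T})^*=C^\lambda_{T,S}$; in particular, $*^2=\id$.
\item[(C3)] For $h\in H$ and $\lambda\in\Lambda$, there is a matrix $\rho_\lambda(h)$ over $K$ such that, for all $S,T\in M(\lambda)$,
\[
h\cdot C^\lambda_{S,T}\equiv\sum_{S'}\rho_\lambda(h)_{S',S}\,C^\lambda_{S',T}
\]
modulo the span of the basis elements with superscript less than $\lambda$.
\end{itemize}
An algebra with a cell datum is called \emph{cellular}.
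\end{definition}

Write $\Mat_I(V)$ for the $I\times I$ matrices with entries in $V$, and $X^{\mathsf t}$ for the transpose of $X$. A map defined on $V$ is applied to such matrices entry by entry. If we regard $C^\lambda_{S,T}$ as the $(S,T)$ matrix unit, the three axioms read
\begin{equation}\label{cell}
H=\bigoplus_{\lambda\in\Lambda}\Mat_{M(\lambda)}(K),\qquad
X^*=X^{\mathsf t},\qquad
h\cdot X\equiv\rho_\lambda(h)X.
\end{equation}
The direct sum is one of $K$-modules, $X$ lies in the summand $\lambda$, and the congruence is modulo lower summands. The dot is the product in $H$, while $\rho_\lambda(h)X$ is an ordinary matrix product.

\subsection{Hypergroups}

We need the next definition in order to state the theorem.

\begin{definition}
A \emph{hypergroup} $(\Gamma,B)$ is a ring $\Gamma$ with a $\Z$-basis $B$ containing $1$, such that:
\begin{itemize}
\item[(H1)] the structure constants are nonnegative;
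\item[(H2)] there is an involutory anti-automorphism $g\mapsto\bar g$ permuting $B$;
\item[(H3)] $\kappa(d,bc)=\kappa(b,d\bar c)$ for $b,c,d\in B$, where $\kappa(b,g)$ denotes the coefficient of $b$ in $g$.
\end{itemize}
A \emph{based automorphism} is a ring automorphism $f$ of $\Gamma$ permuting $B$. We write $\bar f$ for the anti-automorphism $g\mapsto\overline{f(g)}$.
\end{definition}

\section{Cellularity of tabular algebras}

\subsection{Table data}

\begin{definition}[\cite{G}]
Let $\A=\Z[v,v^{-1}]$. An $\A$-algebra $A$ is \emph{tabular}, with \emph{table datum} $(\Lambda,\Gamma,B,M,C,*)$, if the following hold.
\begin{itemize}
\item[(A1)] Each element $\lambda$ of the finite poset $\Lambda$ is assigned a finite set $M(\lambda)$ and a hypergroup $(\Gamma(\lambda),B(\lambda))$. The family $(C^b_{S,T})$, for $\lambda\in\Lambda$, $S,T\in M(\lambda)$ and $b\in B(\lambda)$, is an $\A$-basis of $A$. It contains orthogonal idempotents $1_\varepsilon$ such that each basis element $X$ equals $1_\varepsilon X1_{\varepsilon'}$ for some $\varepsilon,\varepsilon'$.
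\item[(A2)] The map $*$ is an $\A$-linear anti-automorphism with $(C^b_{S,T})^*=C^{\bar b}_{T,S}$.
\item[(A3)] Extend the notation $C^g_{S,T}$ linearly in $g$. For $a\in A$ and $\lambda\in\Lambda$, there is a matrix $r_a$ over $\A\otimes_\Z\Gamma(\lambda)$ such that, for all $S,T\in M(\lambda)$ and $g\in\Gamma(\lambda)$,
\[
a\cdot C^g_{S,T}\equiv\sum_{S'}C^{\,r_a(S',S)g}_{S',T}
\]
modulo the span of the basis elements attached to elements less than $\lambda$.
\end{itemize}
\end{definition}

Suppose that $A$ has \emph{finite rank}, meaning that every $B(\lambda)$ is finite. Then $\sum 1_\varepsilon$ is an identity element. Given a nonzero commutative ring $R$ with identity, put
\[
K=R\otimes_\Z\A,\qquad A_K=R\otimes_\Z A,\qquad G_\lambda=K\otimes_\Z\Gamma(\lambda).
\]
By linearity, (A1)--(A3) hold for the $K$-algebra $A_K$, with $g$ and the entries of $r_a$ in $G_\lambda$. Likewise, a cell datum for $R\otimes_\Z\Gamma(\lambda)$ over $R$ is also one for $G_\lambda$ over $K$.

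\subsection{The main result}

\begin{theorem}\label{main}
Let $A$ be tabular of finite rank, with notation as above. Let $\alpha$ be a $K$-algebra automorphism of $A_K$ of the form
\[
\alpha(C^b_{S,T})=C^{f_\lambda(b)}_{\sigma_\lambda(S),\sigma_\lambda(T)},
\]
where $\sigma_\lambda$ permutes $M(\lambda)$ and $f_\lambda$ is a based automorphism of $\Gamma(\lambda)$. Assume that each $R\otimes_\Z\Gamma(\lambda)$ has a cell datum $(\Lambda_\lambda,M_\lambda,C_\lambda,\overline{f_\lambda})$ over $R$. Order $\Lambda'=\{(\lambda,\mu):\lambda\in\Lambda,\ \mu\in\Lambda_\lambda\}$ lexicographically, and set
\[
M'(\lambda,\mu)=M(\lambda)\times M_\lambda(\mu),\qquad
C'((S,s),(T,t))=C^{C_\lambda(s,t)}_{S,\sigma_\lambda(T)},\qquad
*'=*\circ\alpha.
\]
Then the following are equivalent:
\begin{itemize}
\item[(i)] $(\Lambda',M',C',*')$ is a cell datum for $A_K$ over $K$, and $*\circ\alpha=\alpha\circ*$;
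\item[(ii)] $\alpha^2=\id$.
\end{itemize}
\end{theorem}

\begin{proof}
If (i) holds, then $\alpha^2=(*\circ\alpha)^2=\id$.

Assume (ii). Evaluating on $C^1_{S,S}$ gives $\sigma_\lambda^2=\id$, so $*'$ sends $C^g_{S,\sigma_\lambda(T)}$ to $C^{\overline{f_\lambda}(g)}_{T,\sigma_\lambda(S)}$. Regard $C^g_{S,\sigma_\lambda(T)}$ as the matrix with $g$ in position $(S,T)$ and zeros elsewhere. Then (A1), the formula for $*'$, and (A3) read
\[
A_K=\bigoplus_{\lambda\in\Lambda}\Mat_{M(\lambda)}(G_\lambda),\qquad
X^{*'}=\overline{f_\lambda}(X)^{\mathsf t},\qquad
a\cdot X\equiv r_aX,
\]
the last modulo summands below $\lambda$. Substitute the decomposition \eqref{cell} of $G_\lambda$ and erase the inner brackets:
\[
A_K=\bigoplus_{(\lambda,\mu)\in\Lambda'}\Mat_{M(\lambda)}\bigl(\Mat_{M_\lambda(\mu)}(K)\bigr)
=\bigoplus_{(\lambda,\mu)\in\Lambda'}\Mat_{M'(\lambda,\mu)}(K).
\]
The matrix units on the right are the elements $C'$. Let $X$ lie in the summand $(\lambda,\mu)$. By \eqref{cell} for $G_\lambda$, the map $\overline{f_\lambda}$ transposes each block of $X$, and each entry $h$ of $r_a$ acts on each block as $\rho_\mu(h)$, modulo summands of $G_\lambda$ below $\mu$. Block transposition and block multiplication therefore give, as matrices over $K$,
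\[
X^{*'}=X^{\mathsf t},\qquad a\cdot X\equiv\rho_\mu(r_a)X,
\]
the latter modulo summands $(\lambda',\mu')$ with $\lambda'<\lambda$, or with $\lambda'=\lambda$ and $\mu'<\mu$. This is \eqref{cell} for $A_K$. Finally, $*$ and $\alpha$ commute because they and their product square to the identity.
\end{proof}

\begin{remark}
Statement (i) is the conclusion of \cite[Theorem 2.2.1]{GM}. There $R$ is assumed to contain $\Z$, and $\alpha$ is called an $R$-algebra automorphism. Nothing is lost by taking $\alpha$ to be $K$-linear, since (i) forces $\alpha=*\circ*'$ to be so.
\end{remark}

The proof used neither (H1) nor (H3). Axiom (H3) does give a convenient test for condition (ii).

\begin{proposition}\label{test}
Under the hypotheses of Theorem \ref{main}, each $f_\lambda$ commutes with the hypergroup involution and satisfies $f_\lambda^2=\id$. Thus (ii) holds if and only if $\sigma_\lambda^2=\id$ for all $\lambda$.
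\end{proposition}

\begin{proof}
By (H3) with $d=1$, the element $\bar c$ is the only $b\in B(\lambda)$ with $\kappa(1,bc)\ne0$. Any based automorphism respects this description, and so commutes with $c\mapsto\bar c$. Hence $f_\lambda^2=(\overline{f_\lambda})^2$, which fixes $B(\lambda)$ pointwise by (C2). The last assertion now follows from the formula for $\alpha$.
\end{proof}

\begin{remark}
Condition (ii) holds in all the applications in \cite{GM}. In \S4.3 and \S5 of that paper, $\alpha$ is the identity or a reflection. In its Theorem 4.1.3 and Corollary 4.2.4, $\alpha$ is induced by a based automorphism $f$ for which $\bar f$ is a cellular involution, so $f^2=\id$ as above.
\end{remark}

\section{Automorphisms of higher order}

\subsection{Matrix algebras}

It is asserted in \cite[Lemma 2.2.4]{GM} that (ii) follows from the other hypotheses. The argument there takes $\alpha\circ*$ to have order $2$, which is not among the printed hypotheses and does not follow from them.

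\begin{example}\label{three}
Let $A$ be the algebra of $3\times3$ matrices over $\A$, with matrix units $e_{S,T}$ indexed by $\Z/3\Z$. It is tabular with one layer, the trivial hypergroup, $C^1_{S,T}=e_{S,T}$, idempotents $e_{S,S}$, and transposition as $*$. The automorphism $\alpha(e_{S,T})=e_{S+1,T+1}$ satisfies the hypotheses of \cite[Theorem 2.2.1]{GM} with $R=\Z$. However, $(*')^2=\alpha^2\neq\id$, so $*'$ is not part of any cell datum.
\end{example}

\subsection{An algebra with no cell datum}

The algebra in Example \ref{three} is of course cellular for another involution. We now show that even this can fail. The idea of starting from a combinatorial object with an anti-automorphism but no involutory one comes from Scharlau's work on incidence algebras \cite{S}; see also \cite[Example 8.1]{F}.

Consider the oriented graph on $\Z/8\Z$ with arrows $i\to i\pm1$ and $i\to i+2$ for $i$ even, and $i\to i-2$ for $i$ odd. Put $\epsilon(i,j)=1$ if $i\to j$, put $\epsilon(i,j)=-1$ if $j\to i$, and put $\epsilon(i,j)=0$ otherwise.

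\begin{lemma}\label{graph}
The permutation $i\mapsto i+1$ reverses every arrow, but no permutation $\pi$ with $\pi^2=\id$ does so.
\end{lemma}

\begin{proof}
The first claim is read off from the list of arrows. Suppose that $\pi$ reverses every arrow. Even vertices have out-degree $3$ and in-degree $1$, and odd vertices have the opposite, so $\pi$ exchanges parities. It therefore preserves the octagon formed by the edges between vertices of opposite parity. Thus $\pi(i)=c\pm i$ with $c$ odd. The map $i\mapsto c-i$ carries the arrow $0\to2$ to the arrow $c\to c-2$ without reversing it, and the map $i\mapsto c+i$ has order $8$.
\end{proof}

\begin{example}\label{eight}
Let $D=\langle u\rangle$ be a group of order $3$ and let $\Lambda=\{0<1<2\}$. Take $M(2)$ to be a point, $M(1)=\Z/8\Z$, and $M(0)$ to be the set of two-element subsets of $\Z/8\Z$. Let $A$ be the free $\A D$-module on
\[
1,\qquad x_{i,j}\quad(i,j\in M(1)),\qquad z_{P,Q}\quad(P,Q\in M(0)).
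\]
Write $x_i=x_{i,i}$ and $z_P=z_{P,P}$. Make $A$ an $\A D$-algebra with identity $1$ by setting
\[
x_ix_j=u^{\epsilon(i,j)}z_{\{i,j\}}\qquad(i\ne j)
\]
and declaring all other products of two $x$'s or $z$'s to be zero. Any product of three of these elements vanishes, so $A$ is associative.

Give every layer the hypergroup $(\Z D,D)$, with $\bar b=b^{-1}$. The basis elements in layers $2$, $1$ and $0$ are $b$, $bx_{i,j}$ and $bz_{P,Q}$, for $b\in D$, and (A1) holds with the single idempotent $1$. Let $*$ invert $b$ and exchange the subscripts. This is an anti-automorphism because $\epsilon(j,i)=-\epsilon(i,j)$. Axiom (A3) holds with $r_a$ the scalar matrix given by the coefficient in $\A D$ of $1$ in $a$. Thus $A$ is tabular.

Let $\alpha$ invert $b$ and translate all subscripts by $1$. This is an automorphism because $\epsilon(i+1,j+1)=-\epsilon(i,j)$. Each $\overline{f_\lambda}$ is the identity map, for which the primitive idempotents of $\CC D\cong\CC^3$ form a cellular basis. All the hypotheses of \cite[Theorem 2.2.1]{GM} therefore hold with $R=\CC$.
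\end{example}

\begin{proposition}\label{noncell}
For $A$ as in Example \ref{eight}, the algebra $\CC\otimes_\Z A$ has no cell datum over $\CC[v,v^{-1}]$.
\end{proposition}

\begin{proof}
Otherwise, setting $v=1$ gives a cellular $\CC$-algebra $H$. Call its cellular involution $\tau$.

We first recall why $\tau$ fixes each central idempotent $e$. In the notation of \eqref{cell}, the equation $e\cdot X=X\cdot e=\tau(\tau(e)\cdot X^{\mathsf t})$ gives $\rho_\lambda(e)X=X\rho_\lambda(\tau(e))^{\mathsf t}$ for all $X$ in the summand $\lambda$. Hence $\rho_\lambda(e)$ and $\rho_\lambda(\tau(e))$ are the same scalar matrix. So $d=e-\tau(e)$ multiplies each summand into lower ones, and is nilpotent. As a difference of commuting idempotents it satisfies $d^3=d$, whence $d=0$.

Let $\omega$ be a primitive cube root of unity, and take the primitive idempotent $e\in\CC D$ with $ue=\omega e$. Then $\tau$ preserves $eH$, whose multiplication is that of Example \ref{eight} with $\omega$ in place of $u$. It also preserves the radical $J$ of $eH$, which is spanned by the $x$'s and $z$'s, and the subspace $N=\{y\in J:yJ=Jy=0\}$, which is spanned by all of these except the $x_i$. If $y\in\sum c_ix_i+N$, then
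\[
y^2=\sum_{\{i,j\}\in M(0)}c_ic_j\bigl(\omega^{\epsilon(i,j)}+\omega^{-\epsilon(i,j)}\bigr)z_{\{i,j\}}.
\]
Each bracket is $2$ or $-1$, so $y^2=0$ if and only if at most one $c_i$ is nonzero. It follows that $\tau(x_i)$ is a nonzero multiple of some $x_{\pi(i)}$ modulo $N$, and $\tau^2=\id$ gives $\pi^2=\id$.

For $i\neq j$, applying $\tau$ to $x_ix_j=\omega^{2\epsilon(i,j)}x_jx_i$ yields
\[
x_{\pi(j)}x_{\pi(i)}=\omega^{2\epsilon(i,j)}x_{\pi(i)}x_{\pi(j)}.
\]
Thus $\epsilon(\pi(j),\pi(i))$ and $\epsilon(i,j)$ are congruent modulo $3$, and so are equal. This says that $\pi$ reverses every arrow, contrary to Lemma \ref{graph}.
\end{proof}

\end{document}
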